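# Exact scaling of the reactive conformations and of the cyclization time of a Rouse polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusion-limited reaction between two monomers of a Rouse chain without any closure approximation. The non-Markovian theory of Guérin, Bénichou and Voituriez assumes that the conformations at first contact are Gaussian. It predicts that they are elongated, with a spectrum that decays with the mode number as $j^{-4/3}$. We prove the elongation and show that the exact exponent is $3/2$. Our upper and lower bounds match up to absolute constants, so there is no logarithmic correction. We also prove that the mean reaction time of two monomers separated by $n$ bonds, with capture radius $a\le\sqrt n$, lies within absolute constant factors of $n^{3/2}/a+n^2$, for every chain length and every location of the monomers. The logarithmic slowing down that the Wilemski-Fixman theory predicts for interior monomers therefore does not occur.

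## I. Introduction

The time that two monomers need to meet sets the pace of loop formation in nucleic acids and polypeptides. Computing it is a first-passage problem with memory, because the vector joining the monomers is coupled to the rest of the chain. No exact solution is known, even for a Rouse chain.

The classical theories remove the memory. Szabo, Schulten and Schulten [1] replace the chain by one spring, while Wilemski and Fixman [2] take the chain to be at equilibrium when the reactants touch. These approximations are respectively lower and upper bounds on the mean reaction time [3,4]. For reactants $n$ bonds apart, both scale as $n^{3/2}/a$ when the capture radius $a$ is very small [5,6], but they separate for long chains. The Wilemski-Fixman time then scales as $n^2$ for the chain ends, and as $n^2\ln(N/n)$ for interior monomers of a chain of $N\gg n$ beads [7].

Guérin, Bénichou and Voituriez [7,8] identified the distribution of conformations at first contact as the missing ingredient. They approximated it by a Gaussian with equilibrium covariance and a self-consistent mean. This closure reproduces simulated reaction times well. It has since been applied to fractal macromolecules [9], hydrodynamic interactions [10] and general Gaussian walkers [11]. For end-to-end cyclization at fixed $\tilde a=a/\sqrt N$, it gives the following tail for the mean amplitude of the even modes at the instant of reaction [7]:

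$$m_j^\pi\simeq \frac{2^{1/6}\,\tilde a^{1/3}}{\pi}\,\frac{N}{j^{4/3}}. \tag{1}$$

The same authors suggested an exponent $3/2$, possibly with a logarithm, for $\tilde a\to0$. They noted that their simulations could hardly separate the two exponents. To our knowledge, the error of the closure has not been controlled in this problem.

Rigorous work has addressed neighboring questions, such as which sets a random string can hit [12] and the persistence of fractional Brownian motion [13]. The closest result we know is that of Mönch [14], on the local structure of a rough fractional Brownian motion at its maximum. That process is scalar, and survival is a convex constraint on its path. Here the reactants must avoid a ball, which is not a convex constraint, and we ask for the state of hidden modes at the hitting time.

In this paper we determine the sign and the order of magnitude of the reactive spectrum for the exact dynamics, and find that Eq. (1) must be replaced by $Nj^{-3/2}$. We also determine the order of the reaction time for all positions of the reactants.

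Section II defines the model and states the two results. Section III gives an exact description of the reactive conformations. Section IV deduces the reactive shape and compares it with existing theories. Section V treats the reaction time and the position of the reactants. Three appendices complete the proofs.

## II. Definition of the Rouse chain and exact scaling laws

We use the model and units of Ref. [7]. The chain has $N$ monomers in three dimensions, and the stiffness, the friction and $k_BT$ equal 1. Relative to the center of mass, the positions are $\mathbf r_i=\sum_{j=2}^N Q_{ij}\mathbf a_j$, with $Q_{ij}=\sqrt{2/N}\cos[(i-\frac12)\theta_j]$ and $\theta_j=(j-1)\pi/N$. The modes obey

$$d\mathbf a_j=-\lambda_j\mathbf a_j\,dt+\sqrt2\,d\mathbf W_j,\qquad \lambda_j=4\sin^2(\theta_j/2), \tag{2}$$

where the $\mathbf W_j$ are independent Brownian motions. The reactive monomers have indices $p<q$. We set $n=q-p$ and

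$$\mathbf R=\mathbf r_q-\mathbf r_p=\sum_j b_j\mathbf a_j,\qquad b_j=Q_{qj}-Q_{pj},\qquad w_j=b_j^2/\lambda_j. \tag{3}$$

One has $\sum_j b_j^2=2$ and $\sum_j w_j=n$.

The chain is stationary for all real times. Brackets denote averages in this ensemble, $\langle X;E\rangle$ is the average restricted to an event $E$, and $\|X\|_2=\langle|X|^2\rangle^{1/2}$. Let $\tau$ be the first time $t\ge0$ at which $|\mathbf R(t)|\le a$, and let $\hat{\mathbf u}=\mathbf R(\tau)/a$. The reaction time and the reactive spectrum of Ref. [7] are

$$T=\langle\tau\,|\,\tau>0\rangle,\qquad m_j^\pi=\langle \mathbf a_j(\tau)\cdot\hat{\mathbf u}\,|\,\tau>0\rangle. \tag{4}$$

We always assume $a\le\sqrt n$, so that $P(\tau>0)\ge3/4$. The dynamics has a spectral gap, so $\tau$ has an exponential tail. This justifies our uses of optional stopping.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$, and the constants in $O(\cdot)$ are also absolute.

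Each coordinate of $\mathbf R(t)-\mathbf R(0)$ has variance $2D(t)$. We show in Appendix A that

$$D(t)=\sum_j w_j(1-e^{-\lambda_jt})\asymp\min(t,\sqrt t,n). \tag{5}$$

We also use a standard consequence of the Dudley and Borell inequalities [15]. If a centered Gaussian process $\mathbf X$ has increments of variance at most $C|s-s'|^{1/2}$, then

$$P\Big(\sup_{0\le s\le t}|\mathbf X(s)-\mathbf X(0)|>x\,t^{1/4}\Big)\le Ce^{-cx^2}. \tag{6}$$

**Theorem 1 (reactive conformations).** *There is an absolute constant $C_0$ such that, for all $N,p,q$ and $1\le a\le\sqrt n$,*

$$|m_j^\pi|\le C\,|b_j|\,\lambda_j^{-3/4}\qquad\text{if }\lambda_jn^2\ge1, \tag{7}$$

$$-\,m_j^\pi/b_j\ge c\,\lambda_j^{-3/4}\qquad\text{if }b_j\ne0\text{ and }\lambda_ja^4\ge C_0\ln^4(eN/a^2). \tag{8}$$

During the relaxation time of mode $j$, a monomer moves by about $\lambda_j^{-1/4}$. The condition in Eq. (8) asks this distance to be smaller than $a$ by a logarithmic factor. At fixed $\tilde a$, it excludes only a bounded number of modes.

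**Theorem 2 (reaction time).** *For all $N,p,q$ and $0<a\le\sqrt n$,*

$$T\asymp \frac{n^{3/2}}{a}+n^2. \tag{9}$$

Theorem 2 is proved in Sec. V, independently of Theorem 1.

## III. Exact non-Markovian description of the reactive conformations

Modes with $b_j=0$ are independent of $\mathbf R$ and have $m_j^\pi=0$, so we discard them. Our first step is to express $\mathbf R$ in terms of a single noise.

Each coordinate of $\mathbf R$ has the spectral density $\sum_j2b_j^2/(\lambda_j^2+\omega^2)$. As a function of $-\omega^2$, it has exactly one zero $\nu_i^2$ between consecutive poles. It therefore equals $|\hat G(i\omega)|^2$, with

$$\hat G(z)=2\,\frac{\prod_i(z+\nu_i)}{\prod_j(z+\lambda_j)}=\sum_j\frac{\kappa_j}{z+\lambda_j}. \tag{10}$$

The interlacing of zeros and poles gives $\kappa_j>0$. The residue of $\hat G(z)\hat G(-z)$ at $z=-\lambda_j$ gives $\kappa_j\hat G(\lambda_j)=w_j$.

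Since $\hat G$ has neither zeros nor poles in the right half-plane, the canonical representation of stationary Gaussian processes [16] applies:

$$\mathbf R(t)=\int_{-\infty}^tG(t-s)\,d\boldsymbol\beta(s),\qquad G(t)=\sum_j\kappa_je^{-\lambda_jt}. \tag{11}$$

Here $\boldsymbol\beta$ is a three-dimensional Brownian motion whose increments before $t$ generate the same history $\mathcal F_t$ as $\mathbf R$. The kernel $G$ is positive, decreasing and convex, a classical property of processes of this type [17]. We define

$$\mathbf Z_j(t)=\sqrt{2\lambda_j}\int_{-\infty}^te^{-\lambda_j(t-s)}d\boldsymbol\beta(s),\qquad \sigma_j=\frac{\kappa_j}{\sqrt{2\lambda_j}},\qquad \epsilon_j=\sqrt{2\lambda_j}\,\hat G(\lambda_j). \tag{12}$$

Then $\mathbf R=\sum_j\sigma_j\mathbf Z_j$ and $\sigma_j\epsilon_j=w_j$. Each coordinate of $\mathbf Z_j$ has unit variance, and its covariance with the same coordinate of $\mathbf R$ is $\epsilon_j$.

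For $s\ge0$, both $\sigma_j\mathbf Z_j(t)$ and $b_j\mathbf a_j(t)$ have covariance $w_je^{-\lambda_js}$ with $\mathbf R(t-s)$. Hence $\sigma_j\mathbf Z_j(t)=\langle b_j\mathbf a_j(t)|\mathcal F_t\rangle$. This identity extends to the stopping time $\tau$, by approximating $\tau$ from above with discrete stopping times. We obtain the exact formula

$$m_j^\pi=\frac{b_j}{\lambda_j\epsilon_j}\,\langle\mathbf Z_j(\tau)\cdot\hat{\mathbf u}\,|\,\tau>0\rangle. \tag{13}$$

Appendix A provides the estimates

$$\epsilon_j\asymp\lambda_j^{-1/4}\ \ \text{if }\lambda_jn^2\ge1,\qquad \sum_k\sigma_k\min(1,\lambda_k\ell)\le C\ell^{1/4}\ \ \text{for all }\ell>0. \tag{14}$$

It remains to show that the average in Eq. (13) is bounded, and that it is negative and bounded away from zero for fast modes. Boundedness is not automatic. The time $\tau$ is selected by the noise, and the maximum of $|\mathbf Z_j|$ over a time $T$ grows like $\sqrt{\ln(\lambda_jT)}$. We prove in Appendix B that this logarithm does not appear at first contact: for $1\le a\le\sqrt n$ and every $j$,

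$$\|\mathbf Z_j(\tau)\|_2\le C. \tag{15}$$

Equations (13)–(15) prove Eq. (7).

We turn to Eq. (8). Fix a mode that satisfies its condition, and drop the index $j$ from $\lambda$, $\epsilon$ and $\mathbf Z$. Let $A=\inf\{s\ge0:|\mathbf R(-s)|\le a\}$ be the time elapsed since the last contact.

By Itô's formula, $F=\mathbf Z\cdot\mathbf Z_k$ has drift $-(\lambda+\lambda_k)(F-\bar F)$, where $\bar F$ is its stationary mean. A time shift by $-t$ maps the event $\{\tau>t\}$ onto $\{A>t\}$. Optional stopping therefore gives

$$\langle F(\tau)\rangle-\bar F=-(\lambda+\lambda_k)\int_0^\infty\!\langle F(t)-\bar F;\tau>t\rangle\,dt=-(\lambda+\lambda_k)\big\langle A\,[F(0)-\bar F]\big\rangle. \tag{16}$$

We introduce the two vectors

$$\mathbf V=\mathbf R-\epsilon\mathbf Z,\qquad \mathbf U=\sum_k\frac{\lambda\,\sigma_k}{\lambda+\lambda_k}\mathbf Z_k-\frac\epsilon2\mathbf Z .$$

The first is independent of $\mathbf Z$ at equal times. A linear combination of the identities (16) thus yields

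$$\langle\mathbf Z\cdot\mathbf U(\tau)\rangle-\langle\mathbf Z\cdot\mathbf U(0)\rangle=-\lambda\langle A\,\mathbf Z\cdot\mathbf V(0)\rangle ,$$

where both factors of each scalar product are taken at the indicated time.

Equations (14) and (15) give $\|\mathbf R-\mathbf U\|_2\le C\epsilon$, both at time $0$ and at time $\tau$. Moreover $\langle\mathbf Z\cdot\mathbf R(0)\rangle=3\epsilon$. The event $\{\tau=0\}$ contributes at most $3\epsilon$ to $\langle\mathbf Z\cdot\mathbf R(\tau)\rangle$, because $\langle\mathbf Z|\mathbf R\rangle=\epsilon\mathbf R/n$. Hence

$$a\,\langle\mathbf Z(\tau)\cdot\hat{\mathbf u};\tau>0\rangle=-\lambda\langle A\,\mathbf Z\cdot\mathbf V(0)\rangle+O(\epsilon). \tag{17}$$

The right-hand side is a response function. Increasing $\mathbf Z(0)$ along $\mathbf V(0)$ pushes the recent trajectory away from the reactive sphere. This can erase recent contacts and so increase $A$. In Appendix C we prove that, for $C_0$ large enough,

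$$\lambda\langle A\,\mathbf Z\cdot\mathbf V(0)\rangle\ge c\,a, \tag{18}$$

with $c$ independent of $C_0$. Since $\epsilon/a\le CC_0^{-1/4}$, Eqs. (13), (14), (17) and (18) prove Eq. (8).

## IV. The reactive shape of the polymer and its relation to existing theories

Consider end-to-end cyclization. Then $b_j=-\sqrt{8/N}\cos(\theta_j/2)$ for even $j$, and $b_j=0$ for odd $j$. Every mode satisfies $\lambda_jn^2\ge1$, and Theorem 1 gives

$$m_j^\pi\asymp\frac{N}{j^{3/2}}\qquad\text{for even }j\text{ with }\ C\,\tilde a^{-2}\ln^2(e/\tilde a^2)\le j\le N/2 . \tag{19}$$

The upper bound holds for all modes and all $1\le a\le\sqrt n$. In particular, no logarithmic enhancement appears as $\tilde a\to0$.

The Wilemski-Fixman assumption gives $m_j^\pi=ab_j/(n\lambda_j)$, which has the wrong sign and decays as $j^{-2}$. The Gaussian closure has the right sign. However, Eq. (1) exceeds the exact value by a factor of order $(\tilde a^2j)^{1/6}$, which is unbounded in the limit where Eq. (1) was derived. Its dependence on $\tilde a$ is also absent from the exact tail.

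A likely reason is visible in the derivation of Eq. (1). Its saddle point describes reactants that travel from the surface of the sphere to its center in a time much shorter than $a^4$. Such events probe the far tail of the assumed Gaussian.

Two observables follow from the spectrum. One is the mean trajectory after the reaction, $R_\pi(t)=\sum_jb_jm_j^\pi e^{-\lambda_jt}$. The other is the mean position of monomer $i$ along $\hat{\mathbf u}$, $\langle z_i\rangle_\pi=\sum_jQ_{ij}m_j^\pi$. With $i^*=a^2/\ln^2(eN/a^2)$, we have

$$R_\pi(t)-a\asymp t^{1/4}\quad(1\le t\le c\,i^{*2}),\qquad \langle z_1-z_i\rangle_\pi\asymp\sqrt i\quad(C\le i\le c\,i^*). \tag{20}$$

To see this, write $m_j^\pi=-b_j\mu_j$. Then $|\mu_j|\le C\theta_j^{-3/2}$ for all $j$, and $\mu_j\ge c\theta_j^{-3/2}$ for $\theta_j\ge C/i^*$. The two observables are

$$R_\pi(t)-a=\frac8N\sum_{j\text{ even}}\mu_j\cos^2\tfrac{\theta_j}2\,(1-e^{-\lambda_jt}),$$

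$$\langle z_1-z_i\rangle_\pi=\frac4N\sum_{j\text{ even}}\mu_j\cos\tfrac{\theta_j}2\,\Big[\cos\tfrac{\theta_j}2-\cos\big((i-\tfrac12)\theta_j\big)\Big].$$

Replacing $\cos(\theta_j/2)$ by 1 inside the square bracket changes the second sum by $O(1)$. All terms with $\theta_j\ge C/i^*$ are then nonnegative. They add up to quantities of order $t^{1/4}$ and $\sqrt i$, dominated by $\theta_j\asymp t^{-1/2}$ and $\theta_j\asymp1/i$. The remaining terms contribute at most $Ct\,i^{*-3/2}$ and $Ci^2\,i^{*-3/2}$, which is a small fraction in the stated ranges. This proves Eq. (20).

The neighbors of a reactive end are therefore shifted away from the other end, by an amount comparable to their thermal distance from their own end. Equation (1) would instead give the laws $t^{1/6}$ and $i^{1/3}$.

## V. Effect of the position of the reactive monomers on the reaction kinetics

We now prove Theorem 2. Since $P(\tau>0)\ge3/4$, it suffices to estimate $T_0=\langle\tau\rangle$.

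Let $\mathcal T$ be the mean reaction time from a given conformation, and let $\mathcal E(f,g)=\sum_j\langle\partial_{\mathbf a_j}f\cdot\partial_{\mathbf a_j}g\rangle$. The backward equation states that $\mathcal E(\mathcal T,f)=\langle f\rangle$ for every $f$ that vanishes on $\{|\mathbf R|\le a\}$. In particular $\mathcal E(\mathcal T,\mathcal T)=T_0$. If $\rho$ is a square-integrable function supported in $\{|\mathbf R|\le a\}$ with $\langle\rho\rangle=1$, we also have $T_0=\langle\mathcal T(1-\rho)\rangle$. The Cauchy-Schwarz inequality then gives the variational bounds of Doi and of Portman and Wolynes [3,4]:

$$\frac{\langle f\rangle^2}{\mathcal E(f,f)}\le T_0\le\int_0^\infty[g(t)-1]\,dt,\qquad g(t)=\langle\rho(0)\rho(t)\rangle. \tag{21}$$

*Lower bound.* For $f=\max(0,1-a/|\mathbf R|)$, we have $\langle f\rangle\ge1-\sqrt{2/\pi}$ and $\mathcal E(f,f)\le8\pi a(2\pi n)^{-3/2}$. Thus $T_0\ge cn^{3/2}/a$.

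Next, $|\mathbf R(0)|>2\sqrt n$ with probability above $1/4$. By Eq. (6), the probability that $\mathbf R$ moves by $\sqrt n$ before time $cn^2$ is below $1/8$ for small $c$. Hence $P(\tau\ge cn^2)\ge1/8$, and $T_0\ge cn^2$.

*Upper bound.* The Wilemski-Fixman time corresponds to a function $\rho$ of $\mathbf R$ alone, which perturbs every slow mode of the chain. We choose instead a function that leaves the slow modes at equilibrium.

Call a mode slow if $\theta_j<\pi/(10n)$, and fast otherwise. Write $\mathbf R=\mathbf R_s+\mathbf R_f$ accordingly, with variances $n_s$ and $n_f$ per coordinate. There are at most $N/(10n)$ slow modes, and

$$w_j\le\frac2N\,\frac{\sin^2(n\theta_j/2)}{\sin^2(\theta_j/2)}\le\frac{2n^2}N .$$

Therefore $n_s\le n/5\le n_f/4$. Let $\chi$ be the uniform probability density on the ball of radius $a$, and $\varphi_f$ the Gaussian density of $\mathbf R_f$. We take

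$$\rho=\frac{\chi(\mathbf R)}{\varphi_f(\mathbf R_f)}. \tag{22}$$

The average of $\rho$ over the fast modes equals 1 for every value of the slow modes. Every Hermite component of $\rho-1$ thus involves a fast mode, and relaxes at a rate of at least $1/(25n^2)$. It follows that

$$\int_{n^2}^\infty[g(t)-1]\,dt\le25\,n^2g(n^2). \tag{23}$$

To bound $g$, let $\phi(t)$ be the normalized autocorrelation of $\mathbf R_f$, and let $\psi=n_f(1-\phi^2)$. Since $1-e^{-\lambda t}$ increases with $\lambda$, we have $\psi\ge n_f(1-\phi)\ge\frac45D(t)$. The two-time Gaussian density of $\mathbf R_f$ gives

$$g(t)=\Big(\frac{n_f}{\psi}\Big)^{3/2}\left\langle\exp\left[-\frac{\phi\,|\mathbf y-\mathbf y'|^2}{2\psi}+\frac{\phi\,(|\mathbf y|^2+|\mathbf y'|^2)}{2n_f(1+\phi)}\right]\right\rangle .$$

Here $\mathbf y=\mathbf x-\mathbf R_s(0)$ and $\mathbf y'=\mathbf x'-\mathbf R_s(t)$, where $\mathbf x$ and $\mathbf x'$ are independent and uniform in the ball.

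The second term in the exponent is at most $[2a^2+|\mathbf R_s(0)|^2+|\mathbf R_s(t)|^2]/(2n_f)$. The exponential of this bound has a bounded average, since $\langle e^{|\mathbf R_s|^2/n_f}\rangle\le2^{3/2}$. At fixed $\mathbf R_s$ and $\mathbf x$, the exponential of the first term has an average over $\mathbf x'$ of at most $\min[1,C(\psi/\phi)^{3/2}a^{-3}]$. When $\phi<1/2$ we have $\psi\ge\frac35a^2$, so in all cases

$$g(t)\le Cn^{3/2}\min\big[D(t)^{-3/2},\,a^{-3}\big]. \tag{24}$$

By Eq. (5), the integral of this bound over $[0,n^2]$ is at most $Cn^{3/2}(1/a+\sqrt n)$, and $g(n^2)\le C$. Together with Eqs. (21) and (23), this proves Theorem 2.

For the chain ends, Eq. (9) is the accepted scaling law [5,7]. What is new is that it holds uniformly in $N$, $p$ and $q$. For interior monomers with $1\ll n\ll N$, the Wilemski-Fixman time is $\frac{3}{4\pi}n^2\ln(N/n)$ to leading order [7]. Its ratio to the exact time therefore diverges with $N/n$. Attaching tails of any length to a loop changes its closure time by at most a bounded factor.

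A related failure of pseudo-Markovian formulas was found for scalar processes with long-term memory by Barbier-Chebbah *et al.* [18], within an approximate theory.

The appendices use three consequences of this section, valid for $a\ge1$:

$$T_0\le Cn^2,\qquad P(\tau\ge cn^2)\ge\tfrac18,\qquad \|\tau\|_2\le CN^2. \tag{25}$$

For the last one, reversibility gives $\langle\tau^2\rangle=2\langle\mathcal T^2\rangle$. The Poincaré inequality gives $\langle\mathcal T^2\rangle\le T_0^2+T_0/\lambda_2$, and $\lambda_2\ge4/N^2$.

## VI. Conclusion

We have proved that a Rouse chain is elongated at first contact, as the non-Markovian theory of Ref. [7] predicts. The spectrum of this elongation decays with exponent $3/2$ rather than $4/3$, and the mean shape has a square-root singularity at the reactive ends. We have also shown that the reaction time is fixed, up to absolute constants, by the loop length and the capture radius alone.

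We have not evaluated these constants, nor shown that $j^{3/2}m_j^\pi/N$ has a limit. The Gaussian closure therefore remains the practical tool for numerical estimates at moderate $N$. The sign of the slow modes excluded from Eq. (8) also remains open.

## Appendix A: The functions $D(t)$ and $G(t)$

The bond vectors obey a discrete heat equation with absorbing ends. The correlation of bonds $i$ and $i'$ at time lag $t$ is thus the probability that a simple random walk goes from $i$ to $i'$ in time $t$ without touching $0$ or $N$. The walk jumps at rate 1 in each direction, and we denote its free displacement by $\eta_t$.

Let $B=\{p,\dots,q-1\}$. Then $D(t)$ is the sum over $i\in B$ of the probability that the walk started at $i$ is absorbed or outside $B$ at time $t$. This probability is at least $P(i+\eta_t\notin B)$. It is at most the probability of having left $B$ before $t$, which is at most $2P(i+\eta_t\notin B)$ by reflection. Since

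$$\sum_{i\in B}P(i+\eta_t\notin B)=\langle\min(|\eta_t|,n)\rangle\asymp\min(t,\sqrt t,n),$$

we obtain Eq. (5).

The integral $\int_0^tG^2$ is the variance of a coordinate of $\mathbf R(t)$ given $\mathcal F_0$. It is at least the variance given all the modes at time 0, which equals $D(2t)$. It is at most the variance of the increment. Since $G$ decreases,

$$D(t)\le\int_0^tG^2\le2D(t),\qquad G(t)\le\sqrt{2D(t)/t}\le Ct^{-1/4}. \tag{A1}$$

In particular $\hat G(\lambda)\le C\lambda^{-3/4}$.

Conversely, let $\ell=1/\lambda\in[\frac14,n^2]$. For $0<\alpha<1$, Eq. (A1) gives $c\sqrt\ell\le C\sqrt{\alpha\ell}+\ell\,G(\alpha\ell)^2$. A small absolute $\alpha$ then yields $G(\alpha\ell)\ge c\ell^{-1/4}$, and hence $\hat G(\lambda)\ge c\lambda^{-3/4}$. This proves the first part of Eq. (14).

The modes with $1/t\le\lambda_k<2/t$ satisfy $\sum\kappa_k\le e^2G(t)$, and therefore $\sum\sigma_k\le Ct^{1/4}$. Multiplying by $\min(1,2\ell/t)$ and summing over $t=2^i\ell$, $i\in\mathbb Z$, proves the second part.

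## Appendix B: Statistics of the noise before the first contact

We prove Eq. (15). The idea is that a large fluctuation on one time scale can only be selected by a contact that was improbable. How improbable the contact was is in turn controlled by the fluctuations on neighboring scales.

### 1. Dyadic windows

For $k\in\mathbb Z$, let $\ell_k=2^{-k}n^2$ and $t_k=\ell_k(\lfloor\tau/\ell_k\rfloor-1)$. Then $\ell_k\le\tau-t_k<2\ell_k$, and $t_{k+1}-t_k$ equals $\ell_k/2$ or $\ell_k$. The windows $I_k=[t_k,t_{k+1}]$ cover $(-\infty,\tau)$, and $\tau-s\ge\ell_k/2$ on $I_k$. Define

$$\xi_k=\ell_k^{-1/2}\sup_{s,s'\in I_k}|\boldsymbol\beta(s)-\boldsymbol\beta(s')|,\qquad S_k=\langle\xi_k^2\rangle .$$

A monotone function $f$ of constant sign is a superposition of indicator functions of intervals. It therefore satisfies, path by path,

$$\Big|\int_{I_k}f\,d\boldsymbol\beta\Big|\le\sup_{I_k}|f|\;\ell_k^{1/2}\,\xi_k. \tag{B1}$$

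In particular,

$$|\mathbf Z_j(\tau)|\le\sum_k\sqrt{2\lambda_j\ell_k}\,e^{-\lambda_j\ell_k/2}\,\xi_k .$$

These coefficients have a bounded sum, so it suffices to show that $S_k\le C$ for all $k$.

### 2. An entropy inequality

Fix $k$ and an integer $J\ge1$. Let $P_i\in[0,1]$, for $i\ge-1$, be $\mathcal F_{i\ell_k}$-measurable weights with $\sum_i\langle P_i\rangle\le2$. Let $P_*$ be the weight whose index satisfies $i\ell_k=t_k$.

For each $i$ there are $2^J$ possible sequences of windows $I_k,\dots,I_{k+J-1}$. For a deterministic sequence, the $J$ normalized oscillations of $\boldsymbol\beta$ are independent of each other and of $\mathcal F_{i\ell_k}$. Each satisfies $\langle e^{c_0\xi^2}\rangle\le2$ for an absolute $c_0>0$. Summing over $i$ and over all sequences gives

$$\Big\langle P_*\exp\Big(c_0\sum_{m=k}^{k+J-1}\xi_m^2\Big)\Big\rangle\le2\cdot4^J .$$

By Jensen's inequality,

$$\sum_{m=k}^{k+J-1}S_m\le C\big[J+\langle\ln(1/P_*)\rangle\big]. \tag{B2}$$

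We first choose $P_i=(i+2)^{-2}$. Equation (25) then gives

$$\langle\ln(1/P_*)\rangle\le2\ln(1+T_0/\ell_k)\le C[1+\max(k,0)] .$$

Hence $S_k$ grows at most linearly in $k$, and the sum in Eq. (B2) is at most $CJ$ when $k<0$.

### 3. The conditional probability of contact

For $k\ge0$, we write $\ell=\ell_k$ and $d=D(\ell)^{1/2}$, and choose

$$P_i=P\big(i\ell<\tau\le(i+2)\ell\,\big|\,\mathcal F_{i\ell}\big).$$

Given $\mathcal F_{i\ell}$, the vector $\mathbf R(t)$ is Gaussian with mean $\mathbf M(t)=\int_{-\infty}^{i\ell}G(t-s)\,d\boldsymbol\beta(s)$. For $t\in[(i+1)\ell,(i+2)\ell]$, its variance per coordinate lies between $d^2$ and $4d^2$, by Eq. (A1).

Let $\mathbf y$ be any point of the reactive ball, and set $\Delta=\sup_t|\mathbf M(t)-\mathbf y|/d$ over this time interval. Choose a ball of radius $r=\min(1,d)$ that contains $\mathbf y$ and lies inside the reactive ball. Let $\Theta$ be the time that $\mathbf R$ spends in it during the interval. Conditionally on $\mathcal F_{i\ell}$,

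$$\langle\Theta\rangle\ge c\,\ell\,(r/d)^3e^{-C\Delta^2},$$

$$\langle\Theta^2\rangle\le C\ell\,(r/d)^3\int_0^\ell\min\big[1,\,r^3D(s)^{-3/2}\big]\,ds\le C\ell^2(r/d)^6 .$$

The second line conditions on the history up to the earlier of the two times and uses Eq. (A1). For its last step, note that $r\asymp d$ when $\ell\le1$. When $\ell>1$, we have $r\asymp1$, and the integral is at most $C\ell^{1/4}\asymp\ell/d^3$.

On $\{\tau>i\ell\}$ it follows that $P_i\ge\langle\Theta\rangle^2/\langle\Theta^2\rangle\ge ce^{-C\Delta^2}$. This holds for all $\mathbf y$ at once. We may therefore evaluate it at $i\ell=t_k$ and $\mathbf y=\mathbf R(\tau)$, which gives $\ln(1/P_*)\le C(1+\Delta^2)$.

To bound $\Delta$, we write, for $t\in[t_k+\ell,t_k+2\ell]$,

$$\mathbf R(\tau)-\mathbf M(t)=\sum_{m\ge k}\int_{I_m}G(\tau-s)\,d\boldsymbol\beta+\sum_{m<k}\int_{I_m}[G(\tau-s)-G(t-s)]\,d\boldsymbol\beta .$$

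By Eqs. (B1), (A1) and (5), a term with $m\ge k$ is at most $CD(\ell_m)^{1/2}\xi_m\le C\,2^{-(m-k)/4}d\,\xi_m$.

For $m<k$, the two arguments of $G$ are at least $\ell_m/4$ and differ by at most $\ell$. Since $G$ is decreasing and convex, the bracket is monotone, has constant sign, and is at most $8(\ell/\ell_m)\,G(\ell_m/8)$ in absolute value. The concavity of $D$ then bounds the term by

$$C(\ell/\ell_m)\,D(\ell_m)^{1/2}\xi_m\le C\,2^{-(k-m)/2}d\,\xi_m .$$

Thus $\Delta\le C\sum_m2^{-|m-k|/4}\xi_m$. Inserting this into Eq. (B2), and using the first choice of weights for $k<0$, we obtain for all $k$ and $J$

$$\sum_{m=k}^{k+J-1}S_m\le CJ+C\sum_m2^{-|m-k|/4}S_m. \tag{B3}$$

### 4. Closing the inequality

Fix $k_0$ and take $J\ge12$. The sum $\Sigma=\sum_me^{-|m-k_0|/J}S_m$ is finite, because $S_m$ grows at most linearly. Multiplying Eq. (B3) by $e^{-|k-k_0|/J}$ and summing over $k$ gives

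$$(J/e)\,\Sigma\le CJ^2+C\,\Sigma,$$

with $C$ independent of $J$. For a large absolute $J$, the last term is absorbed into the left-hand side. Hence $S_{k_0}\le\Sigma\le C$, which proves Eq. (15).

## Appendix C: Lower bound on the response function

We prove Eq. (18). Set $\ell=1/\lambda$ and $\Lambda=\lambda a^4\ge C_0\ln^4(eN/a^2)$, so that $\epsilon\asymp\ell^{1/4}=a\Lambda^{-1/4}$. A constant $K\ge1$ will be fixed in the last step, and $C_0$ is then taken large enough. Unless a time is indicated, $\mathbf Z$ and $\mathbf V$ are evaluated at time 0.

We call a term *negligible* if it is at most $CN^{5/2}e^{-c\Lambda^{1/4}}$. After multiplication by $\lambda/a$, such a term is at most $C\Lambda(N/a^2)^{5/2}e^{-c\Lambda^{1/4}}$, which tends to zero uniformly as $C_0\to\infty$.

By stationarity $A$ has the law of $\tau$, so $\|A\|_2\le CN^2$ by Eq. (25). By Hölder's inequality, an event of probability at most $Ce^{-c\Lambda^{1/4}}$ then contributes a negligible term to each average below.

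### 1. Truncation

Let $\delta=\ell\sqrt\Lambda$. Define $\mathbf Z'=\mathcal N\int_{-\delta}^0e^{\lambda s}d\boldsymbol\beta(s)$, where $\mathcal N$ normalizes each coordinate to unit variance. The covariance of $\mathbf Z'$ with $\mathbf R(-s)$, per coordinate, is

$$h(s)=\mathcal Ne^{-\lambda s}\int_0^{\delta-s}e^{-\lambda x}G(x)\,dx\quad(0\le s\le\delta),\qquad h(s)=0\quad(s>\delta).$$

Thus $0\le h\le C\epsilon$. Since $G$ decreases, we also have $h\ge c\epsilon$ on $[0,\ell]$.

The process $\mathbf X(s)=\mathbf R(-s)-h(s)\mathbf Z'$ is independent of $\mathbf Z'$. We set $\mathbf V'=\mathbf X(0)$. The Gaussian vectors $\mathbf Z-\mathbf Z'$ and $(\mathbf V-\mathbf V')/\epsilon$ have standard deviations at most $Ce^{-\sqrt\Lambda}$. Replacing $\langle A\,\mathbf Z\cdot\mathbf V\rangle$ by $\langle A\,\mathbf Z'\cdot\mathbf V'\rangle$ therefore costs a negligible term.

### 2. Monotonicity

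Decompose $\mathbf Z'=z\,\mathbf V'/|\mathbf V'|+\mathbf Z_\perp$, with $\mathbf Z_\perp$ orthogonal to $\mathbf V'$. The variable $z$ is standard normal and independent of $(\mathbf X,\mathbf Z_\perp)$. At fixed $(\mathbf X,\mathbf Z_\perp)$, we regard $A$ as a function $A(z)$.

Let $\mathcal G$ be the event that $\sup_{0\le s\le\delta}|\mathbf X(s)-\mathbf V'|\le a/8$ and $|\mathbf Z_\perp|\le\Lambda^{1/8}$. The increments of $\mathbf X$ have smaller variance than those of $\mathbf R$, and $\delta^{1/4}=a\Lambda^{-1/8}$. Equation (6) therefore gives $P(\mathcal G^c)\le Ce^{-c\Lambda^{1/4}}$. The same bound holds for $P(|z|>\Lambda^{1/8})$.

On $\mathcal G$, and for $|z|\le\Lambda^{1/8}$, we have $|\mathbf R(-s)-\mathbf V'|\le a/4$ for $0\le s\le\delta$. If $|\mathbf V'|<3a/4$, then $A(z)=0$ throughout this range of $z$. Otherwise, for all $s\ge0$,

$$\partial_z|\mathbf R(-s)|\ge h(s)\,\frac{|\mathbf V'|-a/4}{|\mathbf V'|+a/4}\ge\frac{h(s)}2 . \tag{C1}$$

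In both cases $A(z)$ is nondecreasing on this range.

We pair $z$ with $-z$ in the Gaussian integral and keep only $z\in[K',K'+1]$. For $1\le K'\le\Lambda^{1/8}-1$, this gives

$$\langle A\,\mathbf Z\cdot\mathbf V\rangle\ge c_{K'}\big\langle|\mathbf V'|\,[A(K')-A(-K')];\mathcal G\big\rangle-\text{negligible}, \tag{C2}$$

where $c_{K'}>0$ depends only on $K'$.

### 3. Erasing recent contacts

Let $A'=\inf\{s\ge0:|\mathbf R(-\ell-s)|\le a\}$, which also has the law of $\tau$. Let $\mathcal B$ be the event

$$A\le\ell,\qquad \min_{0\le s\le\ell}|\mathbf R(-s)|\ge a-K\epsilon,\qquad |\mathbf Z|\le K .$$

On $\mathcal B\cap\mathcal G\cap\{|\mathbf Z-\mathbf Z'|\le1\}$, we have $|z|\le K+1$ and $|\mathbf V'|\ge3a/4$. Take $K'=C_1K$, with $C_1$ a large absolute constant.

By Eq. (C1), raising $z$ to $K'$ removes every contact in $[-\ell,0]$ and creates no earlier one. Hence $A(K')\ge\ell+A'$, whereas $A(-K')\le A\le\ell$. The quantity averaged in Eq. (C2) is nonnegative on all of $\mathcal G$, so

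$$\langle A\,\mathbf Z\cdot\mathbf V\rangle\ge\tfrac34\,c_{K'}\,a\,\langle A';\mathcal B\rangle-\text{negligible}. \tag{C3}$$

### 4. Return to the first contact

The last step uses a time shift, in the spirit of Kac's recurrence formula and of Molchan's argument [13]. We write $\langle A';\mathcal B\rangle=\int_0^\infty P(A'>t,\mathcal B)\,dt$. Shifting time by $t+\ell$ turns the event in the integrand into

$$t<\tau\le t+\ell,\qquad\min_{[t,t+\ell]}|\mathbf R|\ge a-K\epsilon,\qquad|\mathbf Z(t+\ell)|\le K .$$

Let $\mathcal H$ be the event

$$\tau\ge\ell,\qquad\sup_{0\le s\le\ell}|\mathbf R(\tau+s)-\mathbf R(\tau)|\le K\epsilon,\qquad\sup_{0\le s\le\ell}|\mathbf Z(\tau+s)|\le K .$$

On $\mathcal H$, the shifted event holds for every $t\in[\tau-\ell,\tau)$. Thus $\langle A';\mathcal B\rangle\ge\ell\,P(\mathcal H)$.

Since $\ell\le n^2/C_0$, Eq. (25) gives $P(\tau\ge\ell)\ge1/8$. After the first contact,

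$$\mathbf R(\tau+s)-\mathbf R(\tau)=-\sum_k\sigma_k(1-e^{-\lambda_ks})\,\mathbf Z_k(\tau)+\int_0^sG(s-x)\,d\boldsymbol\beta(\tau+x).$$

By Eqs. (14) and (15), the supremum of the first term over $s\le\ell$ has mean at most $C\epsilon$. The same holds for the second term, by the strong Markov property of $\boldsymbol\beta$ and Eq. (6).

Similarly, $\mathbf Z(\tau+s)$ is the sum of $e^{-\lambda s}\mathbf Z(\tau)$ and an Ornstein-Uhlenbeck process started at zero. Its supremum over $s\le\ell$ therefore has a bounded mean.

Markov's inequality now gives $P(\mathcal H)\ge\frac18-C/K$. We fix $K$ so that this is at least $1/16$, and then take $C_0$ large. Equation (C3) yields $\lambda\langle A\,\mathbf Z\cdot\mathbf V\rangle\ge ca$, which is Eq. (18).

## References

1. A. Szabo, K. Schulten and Z. Schulten, J. Chem. Phys. **72**, 4350 (1980).
2. G. Wilemski and M. Fixman, J. Chem. Phys. **60**, 866 and 878 (1974).
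3. M. Doi, Chem. Phys. **9**, 455 (1975); **11**, 107 (1975).
4. J. J. Portman and P. G. Wolynes, J. Phys. Chem. A **103**, 10602 (1999); J. J. Portman, J. Chem. Phys. **118**, 2381 (2003), arXiv:cond-mat/0211601.
5. R. W. Pastor, R. Zwanzig and A. Szabo, J. Chem. Phys. **105**, 3878 (1996).
6. A. Amitai, I. Kupka and D. Holcman, Phys. Rev. Lett. **109**, 108302 (2012).
7. T. Guérin, O. Bénichou and R. Voituriez, J. Chem. Phys. **138**, 094908 (2013), arXiv:1211.4700.
8. T. Guérin, O. Bénichou and R. Voituriez, Nat. Chem. **4**, 568 (2012); for intermolecular reactions, arXiv:1210.5871.
9. M. Dolgushev, T. Guérin, A. Blumen, O. Bénichou and R. Voituriez, Phys. Rev. Lett. **115**, 208301 (2015).
10. N. Levernier *et al.*, "Non-Markovian closure kinetics of flexible polymers with hydrodynamic interactions," arXiv:1701.09003.
11. T. Guérin, N. Levernier, O. Bénichou and R. Voituriez, Nature **534**, 356 (2016).
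12. C. Mueller and R. Tribe, "Hitting properties of a random string," arXiv:math/0112315.
13. G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).
14. C. Mönch, "Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion," arXiv:2607.21374.
15. R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Chaps. 1 and 2.
16. J. L. Doob, *Stochastic Processes* (Wiley, 1953), Chap. XII.
17. Y. Okabe, J. Fac. Sci. Univ. Tokyo Sect. IA **33**, 1 (1986).
18. A. Barbier-Chebbah, O. Bénichou, R. Voituriez and T. Guérin, "Long-term memory induced correction to Arrhenius law," arXiv:2406.04720.
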